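\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\C{\mathbb C}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\dx{\partial_x}
\def\dt{\partial_t}

\begin{document}

\title{All closed form solutions of the Kuramoto--Sivashinsky\\ partial differential equation and of its higher order analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the closed form solutions $u(x,t)$ of $u_t+uu_x+\cL u_x=0$, where $\cL$ is any linear operator in $x$ with constant coefficients and order $n\ge3$. The solution is not assumed to be a traveling wave, nor to be singlevalued. It may be built from $x$ and arbitrary analytic functions of $t$ by algebraic operations, first order differential equations, linear differential equations and abelian functions.

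We prove that, apart from constants and $(x-x_0)/(t-t_0)$, such a solution is an elliptic or degenerate elliptic traveling wave. For the Kuramoto--Sivashinsky equation, the waves given by the subequations of degree three are therefore the only other closed form solutions of the partial differential equation itself.
\end{abstract}

\noindent\textit{Keywords}: Kuramoto--Sivashinsky equation, Kawahara equation, closed form solutions, subequation, Laurent series, pole dynamics, differential fields.

\tableofcontents

\section{Introduction}

The subequation method of Conte and Musette \cite{MC2003,CM2004} applies to the traveling wave reduction of a nonintegrable partial differential equation (PDE). It uses a Laurent series to build a first order autonomous equation $\Phi(u,u')=0$ of a chosen degree $m$. For the Kuramoto--Sivashinsky (KS) equation, $m=3$ returns the known waves and $m=4$ nothing more. It is asked in \cite{CM2004} whether other solitary waves exist, and whether all can be found.

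Hone \cite{Hone} then excluded other elliptic waves of KS, and Eremenko \cite{Eremenko} excluded other meromorphic waves, which settles every $m$. Similar classifications followed for higher order Briot--Bouquet equations \cite{ELN}, the Kawahara equation \cite{DK} and the complex Ginzburg--Landau equations \cite{CMNW}. All of them assume that the solution is a traveling wave and that it is meromorphic. As noted in \cite{Eremenko}, this leaves room for explicit solutions with other singularities. For the KS PDE itself, the closest result known to us concerns one ansatz, the one-family truncation, which only yields traveling waves \cite{CM1989}.

We remove both assumptions for the equations
\begin{equation}
u_t+E_x=0,\qquad E=\cL u+\frac{u^2}{2},\qquad
\cL=\dx^n+\ell_1\dx^{n-1}+\dots+\ell_{n-1}\dx,\qquad n\ge3,
\label{PDE}
\end{equation}
with arbitrary complex constants $\ell_i$. Up to scaling, these include
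\begin{enumerate}
\item for $n=3$, the KS equation with or without dispersion,
\begin{equation}
u_t+\nu u_{xxxx}+bu_{xxx}+\mu u_{xx}+uu_x=0,\qquad\nu\ne0;
\label{KS}
\end{equation}
\item for $n=4$, the Kawahara and Benney--Lin equations;
\item for $n=5$, the Nikolaevskiy equation.
\end{enumerate}

Why is the PDE harder than its reduction? The reduced KS equation has a unique Laurent series, so two poles differ by a period. The Laurent series of the PDE contains arbitrary functions of $t$, and different poles could move independently.

Why $n\ge3$? For $n=1$ and $n=2$, the class contains the Burgers and Korteweg--de Vries (KdV) equations, which have many closed form solutions other than traveling waves.

The result is stated in section \ref{secResult}. In section \ref{secSing} we show that poles cannot cluster. In section \ref{secFamily} a closed form solution is embedded in a family parametrized by an algebraic curve. In section \ref{secBounds} the Laurent coefficients of this family are shown never to become infinite. In section \ref{secProof} this allows us to remove the transcendental ingredients of the solution one at a time. The classical facts (A1)--(A5) are collected in the Appendix.

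\section{The known solutions and the result}
\label{secResult}

\subsection{The known solutions of KS}
\label{secKnown}

Every equation (\ref{PDE}) admits the trivial solutions
\begin{equation}
u=\hbox{constant},\qquad u=\frac{x-x_0}{t-t_0}.
\label{trivial}
\end{equation}
They are the only ones with $u_{xx}=0$. The known waves of (\ref{KS}) \cite{KT,FST,Kud} have the form
\begin{equation}
u=\Big(60\nu\partial_\xi^3+15b\partial_\xi^2+\frac{15(16\mu\nu-b^2)}{76\nu}\partial_\xi\Big)\log\psi(\xi)+\hbox{constant},\qquad\xi=x-ct-\xi_0 .
\label{known}
\end{equation}
They are tabulated in \cite[\S2.2]{CM2004}:
\begin{enumerate}
\item one elliptic wave, with $\psi$ the Weierstrass $\sigma$ function, for $b^2=16\mu\nu$;
\item six trigonometric waves, with $\psi=\cosh(k\xi/2)$, for $b^2/(\mu\nu)=0,\ 144/47,\ 256/73,\ 16$;
\item one rational wave, with $\psi=\xi$, for $b=\mu=0$.
\end{enumerate}
By \cite{Eremenko}, these are all the nonconstant traveling waves meromorphic in $\xi\in\C$, for all complex $\nu,b,\mu$.

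\subsection{Closed forms}

Consider the algebraic closure of the field of germs of meromorphic functions of $(x,t)$ at a point. Let $K_0$ be the kernel of $\dx$ in it, that is, the functions of $t$ alone. A \textit{differential field} is stable under both $\dx$ and $\dt$, and $K\langle u\rangle$ is the differential field generated by $u$ over $K$.

A function has a \textit{closed form} if it belongs to the last field of a finite chain
\[
K_0\subset K_1\subset\dots\subset K_r
\]
of differential fields, where $K_{i+1}$ is the algebraic closure of $K_i(p)$ and $p$ is of one of three types.
\begin{enumerate}
\item[(a)] $p$ is a function such that $p_x$ and $p_t$ are algebraic over $K_i(p)$.
\item[(b)] $p$ is an invertible matrix such that $p_xp^{-1}$ and $p_tp^{-1}$ have entries in $K_i$.
\item[(c)] $p$ is the point of a complex abelian variety with uniformizing coordinates $\varphi_1,\dots,\varphi_g$, and the first derivatives of the $\varphi_j$ belong to $K_i$.
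\end{enumerate}
These are the operations used by Painlev\'e, Nishioka and Umemura to define reducibility \cite{Nishioka,Umemura}, taken in two variables and starting from arbitrary functions of $t$. They allow quadratures of closed 1-forms and nested substitutions into exponential, logarithmic, Lambert, Bessel, hypergeometric, elliptic or abelian functions with constant parameters.

\begin{theorem}
Let $n\ge3$. A closed form solution of (\ref{PDE}) is either one of (\ref{trivial}), or a function of $\xi=x-ct$, with $c$ constant, which is elliptic, rational in one exponential $e^{k\xi}$, or rational.
\end{theorem}

\begin{corollary}
\label{cor1}
The same conclusion holds for any analytic solution of (\ref{PDE}) which obeys a nontrivial polynomial equation $\Phi(u,u_x)=0$, of any degree, whose coefficients are closed form functions of $(x,t)$.
\end{corollary}

\begin{corollary}
\label{cor2}
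For all $\nu\ne0,b,\mu$, the closed form solutions of the KS equation are exactly (\ref{trivial}) and the waves of section \ref{secKnown}. For every odd $n$, all nontrivial closed form solutions of (\ref{PDE}) are found by the subequation method with $m=n$.
\end{corollary}

From now on $w=u_x$. The derivative of (\ref{PDE}) reads
\begin{equation}
w_t+\cL w_x+w^2+uw_x=0 .
\label{wPDE}
\end{equation}

\section{Singularity analysis}
\label{secSing}

\subsection{The Laurent series}

Let $B\supset\C$ be a field with a derivation, written as a dot, and let $c\in B$. On Puiseux series in $\chi$ with coefficients in $B$, put $\dx f=df/d\chi$ and $\dt f=\dot f-c\,df/d\chi$. One may think of $\chi=x-s(t)$ and $c=\dot s$. The PDE becomes
\begin{equation}
\dot u+(E-cu)_x=0 .
\label{moving}
\end{equation}
A \textit{power series} always has nonnegative integer exponents. Define
\[
R=(-1)^{n+1}\frac{(2n)!}{n!},\qquad I(r)=r(r-1)\cdots(r-n+1)+R .
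\]
Since $I$ is monic with integer coefficients, its rational roots are integers. By monotonicity of the product, they are $r=-n-1$ and, for even $n$ only, $r=2n$.

\begin{lemma}
\label{lemLocal}
A Puiseux solution of (\ref{moving}) is either a power series or a Laurent series
\begin{equation}
u=\sum_{l=1}^nR_l\chi^{-l}+\sum_{i\ge0}a_i\chi^i,\qquad R_n=R,
\label{Laurent}
\end{equation}
with
\begin{equation}
a_0=c+\alpha_0,\qquad a_i=\alpha_i\quad(1\le i\le n-1).
\label{first}
\end{equation}
The $R_l$ and $\alpha_i$ are polynomials in the $\ell_j$. The conditions (\ref{first}) express that $E-cu$ is a power series.
\end{lemma}

\begin{proof}
Suppose no exponent is negative. The lowest fractional exponent would produce in $\dx^{n+1}u$ a term which nothing cancels, so $u$ is a power series.

Otherwise $\dx^nu$ and $u^2/2$ must balance, which gives the leading term $R\chi^{-n}$. A later term $g\chi^r$ first enters (\ref{moving}) as $(r-n)I(r)g\chi^{r-n-1}$. Hence there is no fractional exponent, and the coefficients with $r<n$ are determined recursively. For $r<0$ the recursion involves neither $c$ nor $\dot u$, so $\dot u$ is a power series. Then so is $E-cu=\cL(u-c)+(u-c)^2/2-c^2/2$, which gives (\ref{first}).
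\end{proof}

As in \cite{CM2004}, the singular part operator $\cD$ is defined by $\cD\log\chi=\sum R_l\chi^{-l}$. It has constant coefficients and order $n$. Looking at the lowest negative or fractional exponent, one sees that for a Puiseux series $f$,
\begin{equation}
\cD f\hbox{ is a power series}\ \Longrightarrow\ f\hbox{ is a power series}.
\label{Dreg}
\end{equation}

The remaining orders of (\ref{moving}) read $\dot a_i=\delta a_i$, where $\delta$ is the derivation of $\C[a_0,a_1,\dots]$ given by
\[
\delta a_i=-\hbox{coefficient of $\chi^i$ in }\big(E-(a_0-\alpha_0)u\big)_x .
\]
No $\delta a_i$ contains $a_0$. We call a series (\ref{Laurent}) \textit{admissible} if
\begin{equation}
\delta^r(a_i-\alpha_i)=0\qquad(1\le i\le n-1,\ r\ge0).
\label{adm}
\end{equation}
These polynomial conditions only involve the Laurent coefficients of $w$ at one instant, and they hold at every pole of a solution. Two properties will be used.

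\begin{enumerate}
\item \textit{Rescaling.} The conditions (\ref{adm}) are homogeneous when $a_i$ has weight $n+i$ and $\ell_i$ has weight $i$. So if $w$ is admissible and $\Lambda\to\infty$, any limit of $\Lambda^{-n-1}w(\chi/\Lambda)$ is admissible for the \textit{dominant equation} $\cL=\dx^n$. The same holds when $|\Lambda|>1$ in a nonarchimedean field and ``limit'' means reduction. For the dominant equation all $\alpha_i$ vanish, and $\cD$ reduces to its top term $\cD_0$.

\item \textit{A residue.} Let $d$ be the least $l$ with $R_l\ne0$. At an admissible pole, $u^2/2$ differs from $cu-\cL u$ by a power series, so it has no polar term of order less than $d$. Thus, if $d\ge2$,
\begin{equation}
\mathop{\rm Res}x^{d-2}u^2=0 .
\label{res}
\end{equation}
\end{enumerate}

\subsection{Poles cannot cluster}

The next lemma uses the motion of poles on an invariant locus, an idea developed for KdV by Airault, McKean and Moser \cite{AMM}. For $n\ge3$ the locus is trivial.

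\begin{lemma}
\label{lemRigid}
Let $N\ge1$ and
\begin{equation}
u=\sum_{j=1}^N\cD_0\log\psi(x-s_j)+w_0x,\qquad\psi(x)=x\ \hbox{ or }\ \psi(x)=\sinh\kappa x,
\label{config}
\end{equation}
with $\psi(s_i-s_j)\ne0$ for $i\ne j$. If all poles of $u$ are admissible for the dominant equation, then $\psi(x)=x$, $N=1$ and $w_0=0$.
\end{lemma}

\begin{proof}
Write $a_i^{(j)}$ for the coefficients at $s_j$, and $c_j=a_0^{(j)}$.

\textit{Step 1: a flow.} On the space of all functions (\ref{config}), consider the flow
\[
\dot s_j=c_j,\qquad\dot\kappa=-w_0\kappa,\qquad\dot w_0=-w_0^2,
\]
and let $Z=u_t+E_x$, with $u_t$ the derivative along this flow. The terms of $Z$ with an explicit factor $x$ cancel. So $Z$ is rational in $x$ or in $e^{2\kappa x}$, and it vanishes at infinity (at both ends in the second case). Near $s_j$,
\[
Z=\sum_i\dot a_i^{(j)}\chi^i+(E-c_ju)_x .
\]
The polar parts of $Z$, and therefore $Z$ itself, are linear combinations of the $a_i^{(j)}$ with $1\le i\le n-1$. Hence $\dot a_i^{(j)}\equiv\delta a_i^{(j)}$ modulo these functions. The ideal generated by (\ref{adm}) is thus stable under the flow. So the admissible functions form an invariant set, on which $Z=0$ and $\dot c_j=\delta a_0^{(j)}$.

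\textit{Step 2: two moments in the rational case.} Summing (\ref{res}) over all poles, with $d=n$, gives $2NRw_0=0$. So $w_0=0$. Since $E-c_ju$ is regular at $s_j$, we have $E=R\sum c_j(x-s_j)^{-n}$. At infinity, $E=\frac12R^2N(N-1)x^{-2n}+O(x^{-2n-1})$. Consequently
\begin{equation}
\sum c_j=0,\qquad\sum c_js_j^n\ne0\quad\hbox{if }N\ge2 .
\label{mom1}
\end{equation}

When $a_1=\dots=a_{n-1}=0$, one has $\delta a_{i-1}=-iI(n+i)a_{n+i}$ for $i=1,2,3$. Since $n\ge3$, both $\delta a_1$ and $\delta a_2$ vanish, and $I(n+2)I(n+3)\ne0$. Therefore $\dot c_j=-I(n+1)a_{n+1}^{(j)}$ and
\[
w=-nR\chi^{-n-1}+na_n\chi^{n-1}+(n+1)a_{n+1}\chi^n+O(\chi^{n+3}).
\]
Put $M_1=\sum a_n^{(j)}s_j^{n-1}$ and $M_2=\sum a_{n+1}^{(j)}s_j^n$. The functions $x^nw^2$ and $x^{n+2}w_x^2$ are $O(x^{-n-2})$ at infinity, so their residues sum to zero. This gives respectively
\[
n^2M_1+(n+1)M_2=0,\qquad\frac{n(n-1)}3M_1+(n+1)M_2=0 .
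\]
Hence $M_2=0$, that is,
\begin{equation}
\sum\dot c_js_j^n=0 .
\label{mom2}
\end{equation}

\textit{Step 3: end of the rational case.} Suppose admissible configurations with $N\ge2$ exist, and take the least such $N$. On their set, the ratios $(s_i-s_j)/(s_1-s_2)$ are bounded. Indeed, otherwise rescale a sequence so that the least distance between poles is one. Along a subsequence, the poles at bounded distance from a closest pair converge to an admissible configuration with at least two and fewer than $N$ poles.

A bounded regular function on a complex algebraic variety takes finitely many values. So the ratios are constant along the flow. Choose the origin so that $\sum s_j=0$. Then $c_j=hs_j$ for some $h$, and $h\ne0$ by (\ref{mom1}). Since $c_j$ is homogeneous of degree $-n$ in the $s_i$, Euler's identity gives $\dot c_j=-nhc_j$. Now (\ref{mom1}) contradicts (\ref{mom2}).

\textit{Step 4: the trigonometric case.} For $\kappa=1$, two poles cannot approach each other along a sequence of admissible functions. Otherwise rescale by the least distance. The rescaled $w_0$ stays bounded because $a_1=0$, and the limit contradicts Step 3.

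So $\coth\kappa(s_i-s_j)$ is bounded and takes finitely many values. By $a_1=0$, so does $w_0\kappa^{-n-1}$. Its derivative along the flow is $nw_0^2\kappa^{-n-1}$, hence $w_0=0$. Then $\kappa$ and the $s_i-s_j$ are constant, all $c_j$ equal some $c$, and $Z=0$ integrates to
\[
u^{(n)}+u^2/2=cu .
\]

If $n$ is odd, the exponential decay of $u$ at the two ends requires $c=(2\kappa r)^n=(-2\kappa r')^n$ with positive integers $r,r'$. This is impossible.

If $n$ is even, $I$ has no odd root greater than $-n$, so $u$ is even about each pole. The set of poles is then discrete, contained in a strip and symmetric about each of its points. It is therefore an arithmetic progression, and $u=\cD_0\log\sinh N\kappa(x-s_1)$. But then $a_2$ is a nonzero multiple of the Bernoulli number $B_{n+2}\ne0$, against (\ref{first}).
\end{proof}

The lemma holds over any field of characteristic zero, because the finitely many data can be embedded in $\C$.

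\section{Selection of a one-parameter family}
\label{secFamily}

Let $K$ be a field of the chain. Let $u$ be a solution of (\ref{PDE}) in some extension of $K$, such that $w_x\ne0$ and $K\langle u\rangle$ has transcendence degree one over $K$. Then $K\langle u\rangle$ is the function field of a smooth projective curve $X$ over $K$. For each derivation, a point of $X$ is \textit{invariant} or \textit{transversal}, see (A1). When no derivation is named, these words refer to $\dx$. We call $u$ a \textit{family over $K$} if
\begin{equation}
\hbox{every invariant pole of $u$ is also $\dt$-invariant.}
\label{G}
\end{equation}

\begin{lemma}
\label{lemReg}
\begin{enumerate}
\item[(i)] Whether or not (\ref{G}) holds, $\dx$ is regular on $X$.
\item[(ii)] If $K\langle u\rangle$ has no $\dx$-constant outside $K$, every invariant point is $\dt$-invariant.
\item[(iii)] For a family, $\dt$ is regular on $X$. The poles $P_1,\dots,P_N$ of $w$ are transversal, and $N\ge1$. Any other pole $P$ of $u$ is invariant and satisfies $w_x(P)=0$.
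\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a transversal point the completion is $B((\chi^{1/q}))$. Elements of $K$ have all their $x$-derivatives finite, so they lie in $B[[\chi]]$. By Lemma \ref{lemLocal}, $u\in B((\chi))$. Hence $K\langle u\rangle\subset B((\chi))$ and $q=1$.

(ii) Let $P$ be invariant and $\dt$-transversal, with completion $B((\tau^{1/q}))$ and $\dt\tau=1$. Then $\dx\tau$ is a $\dt$-constant which vanishes at $P$, so it is zero. Thus $\dx$ acts coefficientwise on expansions in $K((\tau^{1/q}))$. Take a nonconstant function $f$ on $X$ whose only pole is $P$, of least possible order, with leading coefficient $1$ and constant term $0$. By (i), $f_x$ has no other pole. It has lower order at $P$ and no constant term. So $f_x=0$, a contradiction.

(iii) At transversal points $\dt$ preserves $B[[\chi]]$. At invariant poles of $u$ it is regular by (\ref{G}). At any other invariant point, all $x$-derivatives of $u$ are finite, hence by (\ref{PDE}) all its derivatives are. If this point is $\dt$-transversal, it follows that $K\langle u\rangle\subset B((\tau))$, so $q=1$.

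At an invariant pole of $u$, the function $w=-(u_t+\cL u_x)/u$ is finite by (\ref{G}), and then (\ref{wPDE}) gives $w_x=0$ there. At the other invariant points $w$ is finite because $u$ is. Finally $w\notin K$, since otherwise (\ref{wPDE}) would give $u\in K$.
\end{proof}

\begin{lemma}
\label{lemExist}
Let $u$ be a closed form solution with $u_{xx}\ne0$. Up to a differential isomorphism over $K_0$, it is a family over some field of the chain.
\end{lemma}

\begin{proof}
Let $u\in K_{i+1}\setminus K_i$. If the step has type (a), then $u$ is a family over $K_i$ by Lemma \ref{lemReg}(ii), because all $\dx$-constants lie in $K_0$.

Otherwise put $K=K_{i+1}$ and let $G$ be the group of (A2). Some coefficient $f(p)$ of the minimal polynomial of $u$ over $K_i(p)$ is not in $K_i$. Choose an irreducible complex curve $C\subset G$ on which $\lambda\mapsto f(p\lambda)$ is not constant. Let $\lambda$ be its generic point, with $\lambda_x=\lambda_t=0$. Extend the differential isomorphism $p\mapsto p\lambda$ to algebraic closures, in such a way that the image $\tilde u$ of $u$ is transcendental over $K$. Then $K\langle\tilde u\rangle$ lies in a finite extension of $K(C)$.

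Let $\lambda_0$ be a point over $K$ of the smooth projective model of $C$. If it is not defined over $K_0$, it is transversal. If it is defined over $\C$, it is invariant for both derivations. In the remaining case it gives a point of $G(K_0)$, so $p\lambda_0$ is still generic over $K_i$. The valuation at $\lambda_0$ is then trivial on $K_i(p\lambda)$, and $\tilde u$ has no pole above $\lambda_0$. This proves (\ref{G}).
\end{proof}

Let $u$ be a family. At $P_j$, identify $B$ with the residue field $K$. This gives an embedding $T_j$ of $K\langle u\rangle$ in $K((\chi))$, which sends $g\in K$ to its Taylor series $\sum(\dx^rg)\chi^r/r!$. The series $T_ju$ is admissible, with speed $c_j\in K$ and coefficients $a_i^{(j)}\in K$. The dot becomes $\dt+c_j\dx$, so that
\begin{equation}
(\dt+c_j\dx)\,a_i^{(j)}=\delta a_i^{(j)} .
\label{transport}
\end{equation}

If $X$ has positive genus, it comes from a complex curve $C$, by (A3). In genus one, let $\varphi_j$ be the elliptic logarithm with origin $P_j$. Then
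\[
\dx\varphi_j=k_j\in K\setminus\{0\},\qquad\dt\varphi_j=-c_jk_j .
\]
The polar part of $w$ at $P_j$ is that of $\cD(k_j/\varphi_j)$, whose residue in $\varphi_j$ is $\cD k_j$. The residue theorem therefore gives
\begin{equation}
\cD k=0,\qquad k=\frac1N\sum k_j .
\label{Dk}
\end{equation}
So $k$ is a polynomial over $K_0$ in $x$ and the $e^{\beta x}$, where $\beta$ runs over the roots of the symbol of $\cD$.

\textit{Convention.} Before applying Lemma \ref{lemExist}, we enlarge the chain so that it begins by adjoining $x$, then these $e^{\beta x}$ one by one. Trivial steps are discarded.

\section{Bounds on the Laurent coefficients}
\label{secBounds}

Let $H\subset K$ be consecutive fields of the chain, with $K$ the algebraic closure of $H(p)$, and let $u$ be a family over $K$. Choose a finite extension $F$ of $H(p)$ over which $X$, its derivations, $u$, the $P_j$ and the identification with $C$ are defined. By (A2), an element of $F\setminus H$ has norm greater than one for some discrete valuation which is trivial on $H$ and is invariant or transversal. We prove that for all such valuations
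\begin{equation}
|a_i^{(j)}|\le1\qquad(i\ge1).
\label{bound}
\end{equation}

\subsection{Invariant valuations}

The first lemma does not involve $\dt$.

\begin{lemma}
\label{lemInv}
Let $F$ carry a discrete valuation, trivial on $\C$, with $|f_x|\le|f|$. Let $X$ be a curve over $F$ on which $\dx$ is regular. Let $w$ be a function on $X$ whose poles $P_j$ are defined over $F$, transversal and admissible. Assume that $X$ has genus zero, or that it is as in (A3), with all $|k_j|\le1$ if the genus is one. Then (\ref{bound}) holds.
\end{lemma}

\begin{proof}
\textit{Genus zero.} Let $y_j$ be the function with the single pole $P_j$ and $T_jy_j=1/\chi+O(\chi)$. Put $y_{ij}=y_i(P_j)$ for $i\ne j$. Since a function without poles belongs to $F$, there are $S_i,w_0\in F$ with
\begin{gather}
\dx y_i+y_i^2=S_i,\qquad w=\sum_i\cD y_i+w_0,\label{Ric}\\
(y_l-y_{li})(y_i-y_{il})=S_l-y_{li}^2-\dx y_{li}\qquad(l\ne i).\label{homog}
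\end{gather}
The right side of (\ref{homog}) is found by evaluating at $P_i$. Choose $\Lambda$ in an extension of $F$ with
\[
|\Lambda|=\max\big(|S_i|^{1/2},\ |y_{li}|,\ |w_0|^{1/(n+1)}\big).
\]
The Laurent coefficients of $w$ are polynomials in $S_i,y_{li},w_0$ and their $x$-derivatives. It is therefore enough to exclude $|\Lambda|>1$.

Assume $|\Lambda|>1$, and denote by bars the reductions of $S_i/\Lambda^2$, $y_{li}/\Lambda$ and $w_0/\Lambda^{n+1}$. They are not all zero. Fix $j$, and let $Y_i$ be the reduction of $\Lambda^{-1}(T_jy_i)(\chi/\Lambda)$. Derivatives of elements of $F$ disappear in the reduction, so
\[
Y_i'+Y_i^2=\bar S_i,\qquad(Y_l-\bar y_{li})(Y_i-\bar y_{il})=\bar S_l-\bar y_{li}^2 .
\]
Each $Y_l$ is a constant or a translate of $\psi'/\psi$, with $\psi$ as in (\ref{config}). A nonconstant $Y_l$ is a homographic function of $Y_j$, so $\psi$ is the same for all of them. The rescaled $T_jw$ reduces to $W_j=\sum\cD_0Y_i+\bar w_0$, which is admissible at $0$ for the dominant equation.

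Let $s$ be a pole of $Y_i$. The second relation gives $Y_l(s)=\bar y_{li}$ for all $l\ne i$. By uniqueness for the Riccati equations, $W_j(s+\chi)=W_i(\chi)$. Thus different $Y_i$ have different poles, and all poles of $W_j$ are admissible. By Lemma \ref{lemRigid}, $\bar S_j=\bar w_0=0$ and every $Y_l$ with $l\ne j$ is constant, so that $\bar y_{lj}^2=\bar S_l$. As $j$ is arbitrary, all barred quantities vanish, a contradiction.

\textit{Positive genus.} Complete $F$ and use the Gauss norm (A5). Each residue disc has a coordinate $z$ with $z_x\in F$ and $|z_x|\le1$. It is an elliptic logarithm in genus one, and comes from $\C(C)$ in higher genus. For each pole $z=z_i$ in the disc, put $k_i=(z-z_i)_x$ and
\[
y_i=\frac{k_i}{z-z_i}-\frac{\dx k_i}{2k_i}.
\]
These functions have norm at most one. They obey the Riccati equations in (\ref{Ric}) and the relations (\ref{homog}). The difference $h=w-\sum\cD y_i$, summed over the poles in the disc, is a power series in $z$.

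Let $w_0=w(Q)$, where $Q\in C(\C)$ lies in a disc without poles. If $|w-w_0|>1$, the normalized reduction of $w-w_0$ is a nonzero function on a projective curve, without poles and vanishing at $Q$. This is absurd. Hence $|h-w_0|\le1$ on every disc. The term $h-w_0$ contributes bounded Laurent coefficients and disappears under rescaling. So the genus zero argument applies to the poles of each disc.
\end{proof}

\subsection{The elliptic wave numbers}

\begin{lemma}
\label{lemk}
For a family of genus one and an invariant valuation of $F$ trivial on $H$, all $|k_j|\le1$.
\end{lemma}

\begin{proof}
The difference $k_i-k_j$ is the logarithmic derivative of a point of $C(F)$. This point is integral because $C$ is projective, so $|k_i-k_j|\le1$. Suppose then that $|k|>1$.

By (\ref{Dk}) and the convention, the step $H\subset K$ adjoins $x$ or some $e^{\beta x}$. Being invariant, the valuation lies above $x=\infty$ in the first case, and above $e^{\beta x}=0$ or $\infty$ in the second. Put $\varepsilon=1/|x|$ or $\varepsilon=1$ accordingly. Then $1/\varepsilon\le|k|$, since in the first case $k$ is a nonconstant polynomial in $x$. For $f\in F$, Puiseux expansion in the adjoined element gives
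\[
|f_t|\le|f|,\qquad|f_x|\le\varepsilon|f|,\qquad|f_x|=\varepsilon|f|\ \hbox{ if }|f|>1 .
\]
The equality holds because the leading term of $f$ is not a $\dx$-constant.

The mean of the $\dt\varphi_j$ has $x$-derivative $k_t$, so its norm is at most $|k|/\varepsilon$. The differences of the $\dt\varphi_j$ have norm at most one. Hence $c=c_1$ satisfies $|c|\le1/\varepsilon$.

Take $P_1$ as origin of $C$ and use the Gauss norm on $F(C)$. The derivation $\partial=\dt+c\dx$ acts on the coefficients only, and it does not increase norms. Put $v=u-c$ and $G=\cL v+v^2/2$. The PDE becomes
\[
G_x=-\partial v-\partial c-c_xv-\cL c_x .
\]
In the disc of $P_1$, the polar part $\sum\cD(k_i/\varphi_i)$ of $w$ has norm $|k|^{n+1}$, because all its leading terms have the same reduction. Since $w=v_x+c_x$, this gives $|v|\ge|k|^n$. It follows that $|G_x|\le|v|$.

Write $G=G_0+G_1$, where $G_0=G(Q)\in F$ and $Q\in C(\C)$ lies in a disc without poles. If $G_1\ne0$, the dominant part of $\dx G_1$ is $k_1\,dG_1/d\varphi_1$. It reduces to a nonconstant elliptic function and cannot cancel $\dx G_0$. So $|\dx G_0|\le|v|$ and $|k||G_1|\le|v|$, whence
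\[
|G|\le|k||v|<|v|^2 .
\]
Since $|\cL v|\le|k|^n|v|$, we conclude that $|v|=|k|^n$, and that $v/k^n$ reduces to a nonzero elliptic solution of
\[
f^{(n)}+f^2/2=0 .
\]
At a pole of $f$, the only possible free coefficient is that of $\chi^{2n}$. So $\chi^nf$ is a series in $\chi^{3n}$. The period lattice would be invariant under a rotation of order $3n\ge9$, which is impossible.
\end{proof}

\subsection{Transversal valuations}

\begin{lemma}
\label{lemTrans}
The bound (\ref{bound}) holds for transversal valuations of $F$.
\end{lemma}

\begin{proof}
By (A1), $F$ embeds in the field $\cP$ of Puiseux series in $\chi$ over an algebraically closed field $B$. Extend the scalars of $X$ to $\cP$.

\textit{Step 1: $\cP(X)=\cP(C)$ for a curve $C$ over $B$, with $\dx=0$ on $B(C)$.}

In genus at least two this is (A3). In genus one, $k$ is a power series by (\ref{Dk}) and (\ref{Dreg}). A point of $C(\cP)$ is the sum of a point of $C(B)$ and a point which reduces to the origin. So each $k_i-k_j$, and hence $k_1$, is the derivative of a series vanishing at $\chi=0$. Subtracting from $\varphi_1$ this primitive of $k_1$ proves the claim.

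In genus zero, (A4) gives a coordinate $z$ with $z_x=0$, except in two cases:
\[
\hbox{(I)}\ \ z_x=az,\ \hbox{ with $a$ not a logarithmic derivative in }\cP;\qquad\hbox{(II)}\ \ z_x=1/\chi .
\]
We exclude both. The invariant points are $0,\infty$ in (I) and $\infty$ in (II). They are finite in number, so $\cP(z)$ has no $\dx$-constant outside $B$. By the proof of Lemma \ref{lemReg}(ii), they are $\dt$-invariant.

Moreover $u$ is finite at these points. Indeed, if $\infty$ were a pole, then $w(\infty)\in B$ by Lemma \ref{lemReg}(iii). The polynomial part in $z$ of $u-w(\infty)\chi$ would then be a new $\dx$-constant. The point $0$ in (I) is treated with $1/z$. The values of $u$ at the invariant points are therefore Puiseux solutions of the PDE. We also have
\begin{equation}
w=\sum_j\cD\,\frac{(z-z_j)_x}{z-z_j}+w_0,\qquad z_j,w_0\in\cP .
\label{wz}
\end{equation}

In case (I), (\ref{wz}) gives $w(\infty)-w(0)=\cD\big(Na-\sum z_{j,x}/z_j\big)$. By Lemma \ref{lemLocal}, the left side is $e\cD(1/\chi)$ plus a power series, with $e\in\{0,\pm1\}$. By (\ref{Dreg}), $Na-\sum z_{j,x}/z_j-e/\chi$ is a power series. Then $a$ is a logarithmic derivative, a contradiction.

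In case (II), write $z_t=b_0+b_1z$. Commutation of the derivations gives $b_{1,x}=0$ and $b_{0,x}+b_1/\chi=c/\chi^2$, so $b_1=0$. Hence in $u=u_\infty+v/z+O(z^{-2})$ the coefficient $v$ solves the linearized equation
\[
v_t+(\cL v+u_\infty v)_x=0 .
\]
If $u_\infty$ is a power series, so is $v$. Otherwise the indicial polynomial is $(r-n)I(r)$, whose only negative or fractional rational root is $-n-1$. As in Lemma \ref{lemLocal}, $v-\gamma\,\dx u_\infty$ is then a power series for some $\gamma\in B$. In both cases $v_x+\cD(\gamma/\chi^2)$ is a power series, with $\gamma=0$ in the first. But (\ref{wz}) gives $v_x=\cD(N/\chi-\sum z_{j,x})$. By (\ref{Dreg}), $N/\chi-\sum z_{j,x}+\gamma/\chi^2$ is a power series, although its residue is $N\ne0$. Step 1 is proved.

\textit{Step 2: the family is meromorphic near $\chi=0$.}

Expand $u$ in $\chi$ with coefficients in $B(C)$. Lemma \ref{lemLocal} applies with this coefficient field and gives
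\begin{equation}
w-e\cD(1/\chi)\in B(C)[[\chi]],\qquad e\in\{0,1\}.
\label{generic}
\end{equation}
If $e=1$, the pole $\chi=0$ is admissible. Fix $j$, and let $\lambda$ be a local coordinate of $C$ at the reduction of $P_j$. The poles in this residue disc are $\lambda=\lambda_i(\chi)$. The $\lambda_i$ are distinct Puiseux series vanishing at $0$, and they are nonzero by transversality. Put
\[
\tau=\chi^e\prod_i(\lambda-\lambda_i(\chi)),\qquad h=w-\cD(\tau_x/\tau),\qquad p_r=\sum_i\lambda_i^r .
\]
By (A5), $h$ is a power series in $\lambda$, and
\[
w-e\cD(1/\chi)=h-\sum_{r\ge1}\frac{\cD\dx p_r}{r\lambda^r}.
\]
Compare with (\ref{generic}), separating negative and nonnegative powers of $\lambda$. One finds $h\in B[[\lambda,\chi]]$ and, by (\ref{Dreg}), $p_r\in B[[\chi]]$. Hence $\tau\in B[[\lambda,\chi]]$.

\textit{Step 3: only one pole tends to $\chi=0$.}

The series $\tau$ is squarefree and is not divisible by $\lambda$. By Weierstrass preparation it is a unit times $\prod_{l=1}^{M}(\chi-s_l(\lambda))$, with distinct Puiseux series $s_l$ vanishing at $\lambda=0$. Each branch $\chi=s_l(\lambda)$ is either $\chi=0$ or one of the branches $\lambda=\lambda_i(\chi)$, so $w$ is admissible along it.

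If $M\ge2$, center at one point of a closest pair, rescale by their difference, and reduce at $\lambda=0$. The result is an admissible rational configuration with at least two poles, against Lemma \ref{lemRigid}. So $M=1$ and $s_1\in\lambda B[[\lambda]]$. The Laurent coefficients of $w$ at $\chi=s_1(\lambda)$ then belong to $B[[\lambda]]$. Substituting $\lambda=\lambda_j(\chi)$ gives (\ref{bound}).
\end{proof}

\section{Proof of the theorem}
\label{secProof}

Let $u$ be a closed form solution other than (\ref{trivial}). By Lemma \ref{lemExist} we may treat it as a family. Let $K$ be the lowest field of the chain over which it is one.

\subsection{Descent to an autonomous subequation}

We claim that for at least one pole $P_j$,
\begin{equation}
a_i^{(j)}\in K_0\qquad(i\ge1).
\label{claim}
\end{equation}
This is clear if $K=K_0$. Otherwise let $H$ precede $K$. Lemmas \ref{lemInv}, \ref{lemk} and \ref{lemTrans} show that all $a_i^{(j)}$ with $i\ge1$ belong to $H$. Suppose (\ref{claim}) fails for every $j$. Then for each $j$ some $\dx a_i^{(j)}$ is nonzero, and (\ref{transport}) gives $c_j\in H$. Hence every $T_j$ maps $H\langle w\rangle$ into $H((\chi))$.

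We now use the linear step of the subequation method. Let $f$ be any partial derivative of $w$. Its poles on $X$ are among the $P_j$. A polynomial in $(w,f)$ of degree at most $M$ in each variable has $(M+1)^2$ coefficients. Its vanishing at all $P_j$ amounts to $O(M)$ linear conditions over $H$. For large $M$ there is a nonzero solution. The corresponding function on $X$ has zeros and no pole, so it is zero.

Thus $H\langle w\rangle$ has transcendence degree one over $H$. It contains $u$ by (\ref{wPDE}), and (\ref{G}) is unaffected by extension of scalars. So $u$ is a family over $H$, against the choice of $K$. This proves (\ref{claim}).

Let $\Phi(w,w_x)=0$ be the irreducible relation over $K$, with one coefficient equal to $1$. Apply $T_j$, then apply $\dx$ to the coefficients of the resulting series. By (\ref{claim}) this operation kills $T_jw$, and it sends $T_jg$ to $T_jg_x$ for $g\in K$. So the $x$-derivatives of the coefficients of $\Phi$ give a relation with fewer terms, which must be zero. Therefore $\Phi$ has coefficients in $K_0$.

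Let $X_0$ be the curve of $K_0(w,w_x)$. It is covered by $X$, on which $\dx$ is regular, so $\dx$ is a nonzero holomorphic vector field on $X_0$. Hence $X_0$ has genus zero or one. For each $t$, the function $w$ of the original solution is thus elliptic, rational in an exponential, or rational in $x$.

\subsection{The dependence on time}

\textit{In genus one, the periods do not depend on $t$.} First, $u$ has no pole on $X$ other than the $P_j$. At such a pole $P$, Lemma \ref{lemReg}(iii) would give $w(P)\in K_0$, so $P$ would lie above a zero of the vector field on $X_0$, and there is none. Apply the residue theorem on $X$ to $u$ times the holomorphic form dual to this vector field. It gives $NR_1=0$, so $d\ge2$. Consequently the original solution is
\[
u=U+w_0(t)x+u_0(t),
\]
where $U$ is a sum over the poles $s_j(t)$ of constant multiples of $\wp^{(l-2)}(x-s_j)$, $d\le l\le n$.

For any period $\omega(t)$ we have $u(x+\omega,t)=u(x,t)+w_0\omega$. Differentiating in $t$ and using (\ref{PDE}), we get $(\dot\omega-w_0\omega)\,w=(w_0\omega)_t$. Since $w$ depends on $x$, this forces $\dot\omega=w_0\omega$ and $\ddot\omega=0$.

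Suppose $w_0\ne0$. After a shift of $t$, we have $w_0=1/t$, and the lattice is $t\Omega$ with $\Omega$ fixed. Admissibility of $U+x/t$ is an algebraic condition on $t$ and on the distinct points $s_j/t\in\C/\Omega$. It can be met for infinitely many $t$, hence for all but finitely many.

Take such functions with $t\to\infty$, with $s_1=0$, and with the $s_j/t$ converging in $\C/\Omega$. For a suitable fixed $\rho>0$, we have $U=O(t^{-d})$ on the circle $|x|=\rho|t|$. Let $N'\ge1$ be the number of poles inside. By (\ref{res}),
\[
0=\frac1{2\pi i}\oint x^{d-2}\Big(U+\frac xt\Big)^2dx=\frac{2N'R_d}{t}+O(t^{-d-1}),
\]
which is false for large $t$. So $w_0=0$ and the lattice is constant.

\textit{The profile does not depend on $t$.} Take a finitely generated subfield $F\supset\C$ of $K_0$ over which $X_0$, its vector field, $w$ and its poles are defined. Since $\dx=0$ on $F$, Lemma \ref{lemInv} applies to $X_0$ for every discrete valuation of $F$ trivial on $\C$. In genus one the curve is $\C/\Omega$ and $k_j=1$. Hence the coefficients $a_i$ with $i\ge1$ are complex constants.

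If $x=s(t)$ is a pole, (\ref{first}) now gives $u=\dot s+v(x-s(t))$, with $v$ a fixed function. The PDE becomes
\[
\ddot s+(\cL v+v^2/2)'=0 .
\]
So $\ddot s$ is constant, and $v=-(\ddot s+\cL v')/v'$ is, like $v'$, elliptic, rational in an exponential, or rational.

If $\ddot s\ne0$, then $\cL v+v^2/2$ is a polynomial of degree one. This is impossible for periodic $v$. It is also impossible for rational $v$, since $\cL v+v^2/2$ is then bounded or of even degree at infinity. Therefore $\ddot s=0$, and the theorem is proved. \qed

\subsection{Proof of the corollaries}

In Corollary \ref{cor1}, let $K_r$ contain the coefficients of $\Phi$. Then $u_x$ is algebraic over $K_r(u)$. So are the higher $x$-derivatives and, by (\ref{PDE}), $u_t$. Thus $u$ is reached by one more step of type (a).

In Corollary \ref{cor2}, the statement on KS follows from the theorem and \cite{Eremenko}. For odd $n$ we repeat an argument of \cite{Eremenko}. The polynomial $I$ has no integer root greater than $-n$, so the equation $\cL v+v^2/2=\hbox{constant}$ has a single Laurent series with a pole. Any two poles of $v$ therefore differ by a period. In the degenerate cases the term $v^2$ forces $v$ to be bounded at infinity. So $v$ has exactly one pole, of order $n$, on its curve, and its subequation has degree $n$ in $v'$. \qed

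\subsection{Limits of the result}

The hypothesis $n\ge3$ is used in Lemmas \ref{lemRigid} and \ref{lemk}. For $n=2$ the conclusion of Lemma \ref{lemRigid} fails for the rational solutions of KdV \cite{AMM}, so the KdV--Burgers equation is not covered.

The Ginzburg--Landau and Swift--Hohenberg examples of \cite{CM2004} are not covered either. They have several families of poles, and we have no analogue of Lemma \ref{lemRigid} for them. Any analogue must allow exceptions, since a closed form collision of two fronts is known for the cubic Ginzburg--Landau equation, see \cite{CMNW}.

Finally, the definition of a closed form does not admit arbitrary nonlinear equations of order two or more. Some such restriction is necessary, since the general traveling wave solves one.

\section{Conclusion}

The subequation method starts from four choices: a traveling wave, a singlevalued profile, a first order autonomous subequation, and a degree $m$. For the equations (\ref{PDE}), the first three lose no closed form solution except $(x-x_0)/(t-t_0)$. For odd $n$ the fourth can be fixed as $m=n$. In the case of KS, the computation with $m=3$ in \cite{MC2003,CM2004} therefore gives, together with (\ref{trivial}), every closed form solution of the PDE.

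\section{Appendix. Classical results on differential fields and curves}

\begin{enumerate}
\item[(A1)] \textit{Two types of places.} Consider a point of a curve whose function field is a differential extension of the base field, or a discrete valuation whose ring is stable under the derivations. Let $z$ be a local parameter and $\partial$ one of the derivations.

If $\partial z$ vanishes at the place, then $|\partial f|\le|f|$ for all $f$, and the place is \textit{invariant}. Otherwise $\partial z$ has order $1-q$ with $q\ge1$, and the place is \textit{transversal}. In that case, formal straightening of $z^{q-1}\partial$ identifies the completion, after an algebraic extension of its residue field, with $B((\chi^{1/q}))$, where $\partial=d/d\chi$. The other derivation commutes with $\partial$, so it preserves $B$ and sends $\chi$ into $B$.

The type is the same above and below in a finite extension. We call $\partial$ \textit{regular} if it preserves the local rings, that is, if each place is invariant or has $q=1$.

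\item[(A2)] \textit{The steps of the chain.} For a step of type (b) or (c) over $H$, the extension $H(p)/H$ is strongly normal. The locus of $p$ over $H$ is a coset $pG$ of a connected complex algebraic group $G$. For each constant point $\lambda$ of $G$, the map $p\mapsto p\lambda$ is a differential isomorphism over $H$ \cite[Chap.~VI]{Kolchin}.

The derivations are regular on the closure of this locus in projective space or in the abelian variety. They remain regular on its normalization $V$ \cite{Seidenberg}. For type (a), let $V$ be the smooth projective curve of $H\langle p\rangle$. In all cases (A1) applies to the prime divisors of $V$. Since $V$ is normal and projective, an element of a finite extension of $H(V)$ with no pole above any of these divisors belongs to $H$.

\item[(A3)] \textit{Curves with regular derivations} (Poincar\'e; see \cite{Buium}). Let $K$ be an algebraically closed differential field with constants $\C$. If both derivations extend regularly to a smooth projective curve $X$ over $K$, then $X$ is obtained by extension of scalars from a complex curve $C$. Each derivation is the sum of its action on the coefficients and of a holomorphic vector field. This vector field is zero when the genus is at least two.

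\item[(A4)] \textit{The formal Riccati equation.} Over the Puiseux field $\cP$ with algebraically closed coefficients, every linear differential operator splits into first order factors \cite[Chap.~3]{vdPS}. So a Riccati equation has a solution in $\cP\cup\{\infty\}$, and a homography brings it to $z_x=az+b$. If $a$ is not a logarithmic derivative, then $\dx-a$ is bijective on $\cP$ and one can make $b=0$. Otherwise one can make $a=0$, and then $b=0$ or $b=1/\chi$.

\item[(A5)] \textit{The Gauss norm.} Let $C$ be a smooth projective curve over a trivially valued subfield of a discretely valued field $F$. The norm of $F$ extends to $F(C)$, and functions of norm one reduce to nonzero functions on $C$ over the residue field. The points with a given reduction form a \textit{residue disc}, with a coordinate $z$, $|z|<1$. On the rim of the disc, a function expands as a Laurent series in $z$, and its norm is the largest norm of the coefficients. If it has no pole in the disc, this expansion is a power series, by Weierstrass preparation.
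\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AMM} H.~Airault, H.P.~McKean and J.~Moser, Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem, Comm. Pure Appl. Math. \textbf{30} (1977) 95--148.
\bibitem{Buium} A.~Buium, \textit{Differential function fields and moduli of algebraic varieties}, Lecture Notes in Math. \textbf{1226} (Springer, 1986).
\bibitem{CM1989} R.~Conte and M.~Musette, Painlev\'e analysis and B\"acklund transformation in the Kuramoto--Sivashinsky equation, J. Phys. A \textbf{22} (1989) 169--177.
\bibitem{CM2004} R.~Conte and M.~Musette, Solitary waves of nonlinear nonintegrable equations, arXiv:nlin/0407026.
\bibitem{CMNW} R.~Conte, M.~Musette, T.W.~Ng and C.~Wu, All meromorphic traveling waves of cubic and quintic complex Ginzburg--Landau equations, Phys. Lett. A \textbf{481} (2023) 129024.
\bibitem{DK} M.V.~Demina and N.A.~Kudryashov, From Laurent series to exact meromorphic solutions: the Kawahara equation, Phys. Lett. A \textbf{374} (2010) 4023--4029.
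\bibitem{Eremenko} A.~Eremenko, Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation, J. Math. Phys. Anal. Geom. \textbf{2} (2006) 278--286, arXiv:nlin/0504053.
\bibitem{ELN} A.~Eremenko, L.W.~Liao and T.W.~Ng, Meromorphic solutions of higher order Briot--Bouquet differential equations, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009) 197--206.
\bibitem{FST} J.-D.~Fournier, E.A.~Spiegel and O.~Thual, Meromorphic integrals of two nonintegrable systems, in \textit{Nonlinear dynamics}, ed. G.~Turchetti (World Scientific, 1989).
\bibitem{Hone} A.N.W.~Hone, Non-existence of elliptic travelling wave solutions of the complex Ginzburg--Landau equation, Physica D \textbf{205} (2005) 292--306.
\bibitem{Kolchin} E.R.~Kolchin, \textit{Differential algebra and algebraic groups} (Academic Press, 1973).
\bibitem{Kud} N.A.~Kudryashov, Exact solutions of the generalized Kuramoto--Sivashinsky equation, Phys. Lett. A \textbf{147} (1990) 287--291.
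\bibitem{KT} Y.~Kuramoto and T.~Tsuzuki, Persistent propagation of concentration waves in dissipative media far from thermal equilibrium, Prog. Theor. Phys. \textbf{55} (1976) 356--369.
\bibitem{MC2003} M.~Musette and R.~Conte, Analytic solitary waves of nonintegrable equations, Physica D \textbf{181} (2003) 70--79.
\bibitem{Nishioka} K.~Nishioka, A note on the transcendency of Painlev\'e's first transcendent, Nagoya Math. J. \textbf{109} (1988) 63--67.
\bibitem{vdPS} M.~van der Put and M.F.~Singer, \textit{Galois theory of linear differential equations} (Springer, 2003).
\bibitem{Seidenberg} A.~Seidenberg, Derivations and integral closure, Pacific J. Math. \textbf{16} (1966) 167--173.
\bibitem{Umemura} H.~Umemura, Second proof of the irreducibility of the first differential equation of Painlev\'e, Nagoya Math. J. \textbf{117} (1990) 125--171.
\end{thebibliography}

\end{document}
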